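\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\Osh{{\mathcal O}}
\def\K{{\mathcal K}}
\def\Conv{\operatorname{Conv}}

\begin{document}

\title[Good pairs and Calabi-Yau complete intersections]{A short proof that good pairs of generalized nef partitions give Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
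Artebani, Comparin and Guilbot proved that the complete intersections associated to an irreducible and quasismooth good pair of generalized nef partitions are Calabi-Yau. We give a short proof, which obtains all the required properties from one Koszul complex on a toric resolution. The proof also shows that the quasismoothness hypothesis can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Reflexive polytopes and their nef partitions give the Calabi-Yau hypersurfaces of Batyrev \cite{Bat} and the Calabi-Yau complete intersections of Batyrev and Borisov \cite{BB}. There the ambient toric variety is Gorenstein and the linear systems have no base points, so that Bertini's theorem controls the singularities. Both properties may fail in the Berglund-H\"ubsch-Krawitz construction \cite{BH,Kr} and for Mavlyutov's $\qq$-nef-partitions \cite{Mav}. Artebani, Comparin and Guilbot introduced good pairs to handle $\qq$-Fano ambient spaces and non-maximal Newton polytopes, first for hypersurfaces \cite{ACG16} and then for complete intersections \cite{ACG}.

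A good pair of generalized nef partitions $\mathcal P=(\Pi(\Delta^1),\Pi(\Delta^2))$ consists of two nested $n$-dimensional polytopes, each decomposed into $s$ Minkowski summands. The larger one determines a $\qq$-Fano toric variety $Z=Z_{\Delta^2}$ and a decomposition $-K_Z=N_1+\dots+N_s$. The summands of the smaller one are the Newton polytopes of general equations $g_1,\dots,g_s$ of degrees $[N_1],\dots,[N_s]$. The main result of \cite{ACG} is the quasismooth case of the following statement.

\begin{introthm}[see Theorem \ref{CY}]
Let $\mathcal P$ be an irreducible good pair of generalized nef partitions with $n>s$. Then the subscheme $X=\{g_1=\dots=g_s=0\}$ of $Z_{\Delta^2}$ is a Calabi-Yau variety of dimension $n-s$.
\end{introthm}

The proof in \cite[\S3.2]{ACG} treats the Calabi-Yau conditions one at a time. Normality comes from the Cox quotient, and $K_X\sim0$ from adjunction on the smooth locus of $Z$. The singularities are rational by Boutot's theorem, and then canonical by the theorem that rational Gorenstein singularities are canonical. The cohomology is computed on a second compactification by \cite[Corollary 3.5]{BB}. It is carried over to $X$ by showing that this compactification also has rational singularities and using the birational invariance of $h^p(\Osh)$.

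Of all this we keep only the Koszul computation which underlies \cite[Corollary 3.5]{BB}, and we prove it in full. We apply it to the canonical sheaf of the smooth complete intersection $Y$ defined by the same Laurent polynomials in a toric resolution $\pi\colon W\to Z$. The point is that the direct image of this Koszul complex ends with the map $(g_1,\dots,g_s)\colon\bigoplus_i\Osh_Z(-N_i)\to\Osh_Z$, so that
\[
\pi_*\omega_Y\cong\Osh_X.
\]
This single isomorphism shows that $X$ is normal, with $K_X\sim0$ and canonical singularities, and the same complex gives $h^p(\Osh_X)$. The tools are Bertini's theorem, adjunction and Serre duality on smooth varieties, toric resolution, and the standard formula \eqref{formula} for the cohomology of a toric divisor.

In \cite[\S3.3]{ACG} the family of the dual pair $\mathcal P^*$ is shown to be Calabi-Yau only when $\mathcal P^*$ is quasismooth too. That restriction now disappears.

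\begin{introcor}[see Corollary \ref{dual}]
For $\mathcal P$ as in the Theorem, the general members of the families associated to $\mathcal P$ and to $\mathcal P^*$ are both Calabi-Yau.
\end{introcor}

The ingredients have well-known sources. Computing the cohomology of a general complete intersection on a toric resolution goes back to Khovanskii \cite{Kh1,Kh2}. Deducing normality by pushing forward an effective exceptional divisor is the idea behind the Koll\'ar-Shokurov connectedness theorem \cite[Theorem 5.48 and Proposition 5.51]{KM}. For a hypersurface in a smooth variety, our use of $\pi_*\omega_Y$ is the adjoint ideal criterion of Ein and Lazarsfeld \cite[Proposition 3.1]{EL}. For $s=1$ the Theorem, without quasismoothness, is \cite[Theorem 1]{ACG16}, and the divisor $E$ below is the discrepancy divisor computed there; see also \cite{Bat17}. Singularities of non-degenerate complete intersections are studied in \cite{HMW}, when the fan of $Z$ refines the normal fans of the Newton polytopes.

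Section \ref{sec-background} fixes the notation and proves the only vanishing result we need. Section \ref{sec-gnp} recalls generalized nef partitions. Section \ref{sec-gp} contains the proofs of the Theorem and of the Corollary, and a non-quasismooth example.

\section{Toric background}\label{sec-background}

The ground field is $\cc$, and our reference for toric geometry is \cite{CLS}.

\subsection{Toric setting}
Let $M$ and $N$ be dual lattices of rank $n$, and let $Z$ be a projective toric variety with torus $T$ and fan $\Sigma$ in $N_\rr$. We write $\Sigma(1)$ for the set of primitive generators of the rays, $D_v$ for the prime divisor of $v\in\Sigma(1)$, and $K_Z=-\sum_vD_v$. Every sheaf $\Osh(D)$ is regarded as a sheaf of rational functions. For a toric Weil divisor $D=\sum_va_vD_v$ we put
\[
\Delta(D)=\{x\in M_\rr:\langle x,v\rangle\ge-a_v\text{ for all }v\in\Sigma(1)\}.
\]
For a polytope $Q\subset M_\rr$, let $\ell^*(Q)$ be the number of lattice points in its relative interior, so that $\ell^*(\{0\})=1$, and let
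\[
\varphi_Q(u)=-\min_{x\in Q}\langle x,u\rangle,\qquad u\in N_\rr.
\]
Then $\varphi_{Q+Q'}=\varphi_Q+\varphi_{Q'}$, and $Q\subseteq\Delta(D)$ if and only if $\varphi_Q(v)\le a_v$ for all $v\in\Sigma(1)$. An $n$-dimensional lattice polytope is \emph{canonical} if its set of interior lattice points is $\{0\}$.

\subsection{Laurent systems}\label{laurent}
Let $N_1,\dots,N_s$ be toric Weil divisors on $Z$, and let $f_1,\dots,f_s\in\cc[M]$ be Laurent polynomials with Newton polytopes $\Delta_i\subseteq\Delta(N_i)$. Then $f_i$ is a global section of $\Osh_Z(N_i)$, that is, an element $g_i$ of degree $[N_i]$ of the Cox ring. The subscheme $X=\{g_1=\dots=g_s=0\}$ of $Z$ has ideal sheaf
\[
\mathcal I_X=f_1\Osh_Z(-N_1)+\dots+f_s\Osh_Z(-N_s).
\]
By \emph{general} $f_i$ we mean that the monomials of each $f_i$ are fixed and that the coefficients lie in a suitable dense Zariski open set. For $A\subseteq\{1,\dots,s\}$ we write $\Delta_A=\sum_{i\in A}\Delta_i$, with $\Delta_\emptyset=\{0\}$.

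\subsection{Cohomology of adjoint divisors}
Let $D=\sum_va_vD_v$ be a toric divisor on the toric variety of any fan $\Phi$. Its cohomology is $M$-graded, and by \cite[Theorem 9.1.3]{CLS}
\begin{equation}\label{formula}
H^p(\Osh(D))_m\cong\widetilde H^{p-1}(V,\cc),\qquad
V=\bigcup_{\tau\in\Phi}\Conv\bigl(v\in\tau(1):\langle m,v\rangle<-a_v\bigr).
\end{equation}
As usual, the empty set counts as a sphere of dimension $-1$.

Part (i) of the next lemma is a toric case of relative Kawamata-Viehweg vanishing. Part (ii) is Serre dual to \cite[Theorem 2.5]{BB}, which goes back to \cite{Dan,Kh1}. One convexity argument proves both.

\begin{lemma}\label{vanishing}
Let $\pi\colon W\to Z$ be the morphism given by a smooth refinement $\Sigma'$ of $\Sigma$. Let $Q$ be a lattice polytope such that $\varphi_Q$ is linear on each cone of $\Sigma'$, and put $L_Q=\sum_{v\in\Sigma'(1)}\varphi_Q(v)D_v$. Then
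\begin{enumerate}
\item $R^p\pi_*\Osh_W(K_W+L_Q)=0$ for $p>0$;
\item $h^p(W,\Osh_W(K_W+L_Q))$ equals $\ell^*(Q)$ for $p=n-\dim Q$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be either a cone of $\Sigma$ or the whole of $N_\rr$, and let $W_\sigma\subseteq W$ be the open set given by the cones of $\Sigma'$ contained in $\sigma$. Fix $m\in M$, put $\psi=\langle m,\cdot\rangle+\varphi_Q$ and consider the convex cone
\[
C=\{u\in\sigma:\psi(u)\le0\}=\{u\in\sigma:\langle x-m,u\rangle\ge0\text{ for all }x\in Q\}.
\]
For $K_W+L_Q$ on $W_\sigma$, the inequality in \eqref{formula} reads $\psi(v)<1$, that is, $v\in C$.

Expand $u\in C\setminus\{0\}$ in the generators of a cone of $\Sigma'$ containing it, and write $u=u'+u''$, where $u'$ collects the generators lying in $C$. Since $\psi$ is positive on the other generators, $u'\ne0$. By convexity, $u'+tu''\in C\setminus\{0\}$ for $0\le t\le1$. This retracts $C\setminus\{0\}$ by deformation onto $\rr_{>0}V$, so $C\setminus\{0\}$ is homotopy equivalent to $V$.

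If $C$ is not a linear subspace, then $C\setminus\{0\}$ is star-shaped about any $u\in C$ with $-u\notin C$. Otherwise it is homotopy equivalent to a sphere of dimension $\dim C-1$. Thus $H^p(W_\sigma,\Osh(K_W+L_Q))_m$ is $\cc$ if $C$ is a linear subspace of dimension $p$, and is zero otherwise.

A cone of $\Sigma$ contains no line, which gives (i). For $\sigma=N_\rr$, the cone $C$ is a linear subspace exactly when $m$ is in the relative interior of $Q$, and then $\dim C=n-\dim Q$. This gives (ii).
\end{proof}

\section{Generalized nef partitions}\label{sec-gnp}

We recall \cite[Definitions 2.2 and 2.14]{ACG}. Let $\Delta\subset M_\rr$ be a rational polytope with $0$ in its interior, and let $\Delta^\circ=\{u\in N_\rr:\varphi_\Delta(u)\le1\}$ be its polar. A partition $I_1\sqcup\dots\sqcup I_s$ of the vertices of $\Delta^\circ$ determines the polytopes
\[
\Delta_i=\{x\in M_\rr:\langle x,v\rangle\ge-\delta_{ij}\text{ for all $j$ and all }v\in I_j\},
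\]
each of which contains $0$.

\begin{definition}
The collection $\Pi(\Delta)=\{\Delta_1,\dots,\Delta_s\}$ is a \emph{generalized nef partition} if $\Delta_1+\dots+\Delta_s=\Delta$. It is \emph{irreducible} if there is no non-empty proper subset $A$ of $\{1,\dots,s\}$ with $0$ in the relative interior of $\Delta_A$.
\end{definition}

\begin{lemma}\label{irr}
If $\Delta$ is canonical and $\Pi(\Delta)$ is irreducible, then $\ell^*(\Delta_A)=0$ for every non-empty proper subset $A$.
\end{lemma}

\begin{proof}
Let $m$ be a lattice point in the relative interior of $\Delta_A$. Since every $\Delta_i$ contains $0$, we have $(1+\varepsilon)m\in\Delta_A\subseteq\Delta$ for small $\varepsilon>0$. As $0$ is interior to $\Delta$, so is $m$. Hence $m=0$, contradicting irreducibility.
\end{proof}

\section{Calabi-Yau complete intersections and good pairs}\label{sec-gp}

\subsection{A Calabi-Yau criterion}
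As in \cite{ACG}, a normal projective variety $X$ is \emph{Calabi-Yau} if its singularities are canonical, $K_X\sim0$, and $h^p(X,\Osh_X)=0$ for $0<p<\dim X$. We use the notation of \S\ref{laurent}.

\begin{assumption}\label{hyp}\leavevmode
\begin{itemize}
\item $n>s$ and $f_1,\dots,f_s$ are general;
\item $N_1+\dots+N_s=-K_Z$;
\item $\Delta=\Delta_1+\dots+\Delta_s$ is canonical;
\item $\ell^*(\Delta_A)=0$ for every non-empty proper subset $A$ of $\{1,\dots,s\}$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{criterion}
Let $Z$ be a projective toric variety of dimension $n$. Under Assumption \ref{hyp}, the subscheme $X\subset Z$ is a Calabi-Yau variety of dimension $n-s$.
\end{theorem}

\begin{proof}
\emph{Step 1: the resolution.}
Choose a smooth projective fan $\Sigma'$ refining both $\Sigma$ and the normal fan of $\Delta$ \cite[Theorem 11.1.9]{CLS}, and let $\pi\colon W\to Z$ be the corresponding morphism. Each $\varphi_{\Delta_i}$ is linear on the cones of $\Sigma'$. Put
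\[
L_i=L_{\Delta_i},\qquad E=K_W+L_1+\dots+L_s=\sum_{v\in\Sigma'(1)}(\varphi_\Delta(v)-1)D_v.
\]
The characters $\chi^m$, with $m$ a vertex of $\Delta_i$, generate $\Osh_W(L_i)$ and occur in $f_i$. By Bertini's theorem, the common zero scheme $Y\subset W$ of the sections $f_i$ of $\Osh_W(L_i)$ is smooth of codimension $s$ (or empty), and $Y\cap T$ is dense in $Y$. By adjunction $\omega_Y\cong\Osh_W(E)|_Y$. So the Koszul complex of the $f_i$, twisted by $E$, is an exact sequence
\begin{equation}\label{koszul}
0\to\K_0\to\K_1\to\dots\to\K_s\to\omega_Y\to0,\qquad
\K_j=\bigoplus_{|A|=j}\Osh_W(K_W+L_{\Delta_A}),
\end{equation}
in which $\K_{s-1}\to\K_s$ is the map $(f_1,\dots,f_s)\colon\bigoplus_i\Osh_W(E-L_i)\to\Osh_W(E)$.

Since $0$ is interior to $\Delta$, each integer $\varphi_\Delta(v)$ is at least $1$, so $E\ge0$. Let $\theta\in H^0(Y,\omega_Y)$ be the image of the section $1$ of $\Osh_W(E)$.

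\smallskip
\emph{Step 2: the cohomology of \eqref{koszul}.}
By Lemma \ref{vanishing}(ii), the only non-zero cohomology groups of the $\K_j$ are $H^n(\K_0)=\cc$ and $H^0(\K_s)=\cc$. Hence the kernel $\mathcal J$ of $\K_s\to\omega_Y$ satisfies $H^p(\mathcal J)\cong H^{p+s-1}(\K_0)$, which is non-zero only for $p=n-s+1\ge2$. It follows that $\theta\ne0$ and
\begin{equation}\label{hodge}
h^{n-s}(Y,\omega_Y)=1,\qquad h^p(Y,\omega_Y)=0\quad\text{for }0<p<n-s.
\end{equation}
By Serre duality $h^0(Y,\Osh_Y)=1$, so $Y$ is non-empty and irreducible.

\smallskip
\emph{Step 3: the direct image of \eqref{koszul}.}
For $v\in\Sigma(1)$, the coefficient of $D_v$ in $N_i$ is at least $\varphi_{\Delta_i}(v)$. These $s$ coefficients add up to $1$, while $\sum_i\varphi_{\Delta_i}(v)\ge1$, so all the inequalities are equalities. Thus $\pi_*L_i=N_i$ and $\pi_*E=0$ as divisors. This gives the inclusions $\subseteq$ in
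\[
\pi_*\Osh_W(E)=\Osh_Z,\qquad\pi_*\Osh_W(E-L_i)=\Osh_Z(-N_i).
\]
The opposite inclusions hold because $E\ge0$ and every local section $a$ of $\Osh_Z(-N_i)$ is a section of $\pi_*\Osh_W(-L_i)$. Indeed, $a\chi^m$ is regular for each vertex $m$ of $\Delta_i$, and these $\chi^m$ generate $\Osh_W(L_i)$.

By Lemma \ref{vanishing}(i), the $\K_j$ have no higher direct images. Splitting \eqref{koszul} into short exact sequences from the left, we see that $R^p\pi_*\omega_Y=0$ for $p>0$ and that $\pi_*$ keeps \eqref{koszul} exact. In particular
\begin{equation}\label{key}
\bigoplus_{i=1}^s\Osh_Z(-N_i)\xrightarrow{(f_1,\dots,f_s)}\Osh_Z\xrightarrow{\,1\mapsto\theta\,}\pi_*\omega_Y\to0
\end{equation}
is exact. That is, $\pi_*\omega_Y=\Osh_X\cdot\theta\cong\Osh_X$.

\smallskip
\emph{Step 4: conclusion.}
The surjection in \eqref{key} factors as $\Osh_Z\to\pi_*\Osh_Y\to\pi_*\omega_Y$, and the second map, multiplication by $\theta$, is injective. So the first map is surjective with kernel $\mathcal I_X$, which means that $X=\pi(Y)$ and $\Osh_X=\pi_*\Osh_Y$. As $Y$ is smooth and irreducible, $X$ is a normal variety. The morphism $Y\to X$ is birational, since $\pi$ is an isomorphism over $T$.

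By normality, $Y\to X$ is an isomorphism outside a subset of codimension at least two in $X$. There $\theta$ generates the canonical sheaf, by \eqref{key}. Computing canonical divisors with the form $\theta$, we get
\[
K_X=\operatorname{div}_X(\theta)=0,\qquad K_Y-\pi^*K_X=\operatorname{div}_Y(\theta)\ge0,
\]
so the singularities of $X$ are canonical. Finally $H^p(X,\Osh_X)\cong H^p(Y,\omega_Y)$ by Step 3, and this group vanishes for $0<p<n-s$ by \eqref{hodge}.
\end{proof}

\subsection{Calabi-Yau varieties from good pairs}

\begin{definition}[{\cite[Definition 3.1]{ACG}}]
Two generalized nef partitions with $s$ parts form a \emph{good pair} $\mathcal P=(\Pi(\Delta^1),\Pi(\Delta^2))$ if $\Delta^1$ and $(\Delta^2)^\circ$ are canonical and each $\Delta^1_i$ is a lattice polytope inside $\Delta^2_i$. The pair is \emph{irreducible} if both partitions are.
\end{definition}

Let $Z=Z_{\Delta^2}$ be the toric variety of the normal fan $\Sigma$ of $\Delta^2$. The vertices of the canonical polytope $(\Delta^2)^\circ$ are primitive, so they form the set $\Sigma(1)$, and $Z$ is $\qq$-Fano. Let $I_1\sqcup\dots\sqcup I_s$ be the partition defining $\Pi(\Delta^2)$, and put $N_i=\sum_{v\in I_i}D_v$. Then $\sum_iN_i=-K_Z$ and $\Delta(N_i)=\Delta^2_i$. The family $\mathcal F_{\mathcal P}$ consists of the subschemes $X\subset Z$ defined as in \S\ref{laurent} by Laurent polynomials with Newton polytopes $\Delta^1_1,\dots,\Delta^1_s$.

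\begin{theorem}\label{CY}
Let $\mathcal P$ be an irreducible good pair of generalized nef partitions with $n>s$. Then the general member of $\mathcal F_{\mathcal P}$ is a Calabi-Yau variety of dimension $n-s$ in the $\qq$-Fano toric variety $Z_{\Delta^2}$.
\end{theorem}

\begin{proof}
The first three conditions of Assumption \ref{hyp} hold by hypothesis and by construction. The last one is Lemma \ref{irr} for $\Pi(\Delta^1)$. So Theorem \ref{criterion} applies.
\end{proof}

\begin{remark}
Theorem \ref{CY} contains the main theorem \cite[Theorem 3.7]{ACG}. The condition $n>s$ loses nothing: a quasismooth complete intersection in the sense of \cite[Definition 1.4]{ACG} is irreducible of dimension $n-s$, so otherwise it could only be a point.

Likewise, Theorem \ref{criterion} contains \cite[Theorem 3.5]{ACG}. There the degrees of the $g_i$ add up to the class $[-K_Z]$, and $\Delta$ is $n$-dimensional with one interior lattice point $m$. Choose toric representatives $N_i$ of the degrees with $\sum_iN_i=-K_Z$; this only translates the $\Delta_i$ by lattice vectors. Then $\Delta\subseteq\Delta(-K_Z)$, so the integers $\langle m,v\rangle$ exceed $-1$ for all $v\in\Sigma(1)$. As $\Sigma$ is complete, $m=0$ and $\Delta$ is canonical.
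\end{remark}

\begin{example}
Let $N=\zz^5$ and $e=e_1+\dots+e_5$. Let $\Pi(\Delta^2)$ and $\Pi(\Delta^1)$ be given respectively by the partitions
\[
\{e_1,e_2,e_3\}\sqcup\{e_4,e_5,-e\},\qquad\{e_1,e_2,e_3,e\}\sqcup\{e_4,e_5,-e\}
\]
of the rays of $\pp^5$ and of its blow-up at a point. The second one occurs in the Calabrese-Thomas example of \cite[\S3.4]{ACG}. Each $\Delta^1_i$ is a lattice translate of $\{y\in\rr^5_{\ge0}:2\le\sum_jy_j\le3\}$. We obtain a good pair, which is irreducible because $0$ lies on the boundary of all four summands. Its equations in $\pp^5$ are
\[
x_0q_1+c_1=x_0q_2+c_2=0,
\]
where the $q_i$ are general quadrics and the $c_i$ are general cubics in $x_1,\dots,x_5$. The Jacobian matrix vanishes at $(1:0:\dots:0)$, so the pair is not quasismooth, but Theorem \ref{CY} applies.
\end{example}

\subsection{Duality}
The dual of a generalized nef partition $\Pi(\Delta)$ is the collection $\Pi(\nabla)$ of the polytopes $\nabla_j=\Conv(0,I_j)$, and the dual of $\mathcal P$ is $\mathcal P^*=(\Pi(\nabla^2),\Pi(\nabla^1))$. The following application is the only place where we use results of \cite{ACG}.

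\begin{corollary}\label{dual}
If $\mathcal P$ is an irreducible good pair of generalized nef partitions with $n>s$, then the general members of $\mathcal F_{\mathcal P}$ and of $\mathcal F_{\mathcal P^*}$ are Calabi-Yau varieties of dimension $n-s$.
\end{corollary}

\begin{proof}
By \cite[Proposition 3.2 and Lemma 2.18]{ACG}, $\mathcal P^*$ is an irreducible good pair with the same $n$ and $s$. Apply Theorem \ref{CY} to both pairs.
\end{proof}

The corollary makes no claim about Hodge numbers. Already for hypersurfaces, dual families which are not quasismooth can fail the topological mirror symmetry test \cite{Bat17}.

\end{document}
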